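\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}\def\NN{{\mathbb N}}\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}\def\TT{{\mathbb T}}\def\ZZ{{\mathbb Z}}
\def\cE{{\mathcal E}}\def\cJ{{\mathcal J}}\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}\def\cM{{\mathcal M}}\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}\def\cT{{\mathcal T}}
\def\ii{\mathrm{i}}\def\ot{\otimes}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title[Weighted circle actions in all dimensions]{Weighted circle actions on Heegaard quantum spheres of all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

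\begin{abstract}
Circle actions with non-zero weights $w_1,\ldots,w_n$ on the twisted Heegaard quantum $(2n-1)$-spheres are studied. Every effective action of this kind is shown to be principal, and its fixed point $C^*$-algebra is shown to have $K_0=\ZZ[t,t^{-1}]/\prod_i(1-t^{w_i})$ and $K_1=0$. The fixed point algebras are classified up to isomorphism and up to Morita equivalence, for all dimensions, weights and twists. The exact range of ranks in which projective modules are determined by their $K$-classes is found, which answers two questions of Sheu. The positive cone of $K_0$ is computed for weights of mixed signs and, in the untwisted case, for pairwise coprime weights. In these cases it is generated by diagonal projections, and an example shows that in general it is not.
\end{abstract}
\maketitle

\section{Introduction}
This article continues the study, begun by Brzezi\'nski and Fairfax in \cite{BF}, of quotients of Heegaard quantum spheres by weighted circle actions. For the quantum 3-sphere of \cite{BHMS} and coprime weights $k>0$ and $l\neq 0$, they identified the $C^*$-algebra of the quotient with a pullback $\cT^{k,l}$ of $k+|l|$ Toeplitz algebras, and deduced that $K_0=\ZZ^{k+|l|}$ and $K_1=0$. We extend this theorem to all dimensions, and then classify the algebras that arise.

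Fix $n\geq2$ and a real antisymmetric $n\times n$ matrix $\theta$. The algebra $C(S^{2n-1}_\theta)$ of the Heegaard quantum sphere \cite[Theorem~2.3]{HNPSZ} is the universal $C^*$-algebra generated by isometries $s_1,\ldots,s_n$ such that
\begin{subequations}
\begin{gather}
s_is_j=e^{2\pi\ii\theta_{ij}}s_js_i,\qquad s_is_j^*=e^{-2\pi\ii\theta_{ij}}s_j^*s_i\qquad(i\neq j),\label{comm}\\
(1-s_1s_1^*)\cdots(1-s_ns_n^*)=0.\label{sphere}
\end{gather}
\end{subequations}
Throughout, $w=(w_1,\ldots,w_n)$ is a vector of non-zero integers with greatest common divisor 1. The circle $\TT$ acts by $s_i\mapsto z^{w_i}s_i$. We denote the fixed point algebra by $C(\PP_\theta(w))$ and call $\PP_\theta(w)$ a {\em weighted Heegaard projective space}.

For $n>2$, the earlier work known to us concerns $w=(1,\ldots,1)$. In that case Hajac, Nest, Pask, Sims and Zieli\'nski \cite{HNPSZ} proved that the action is free and that $K_0=\ZZ^n$, $K_1=0$. For $\theta=0$, generators and a ring structure for $K_0$ were found in \cite{DHMZ}. Also for $\theta=0$, Sheu classified projective modules over the projective line \cite{Sheu1}, described part of the positive cone in higher dimensions, and showed that projective modules of rank above $\lfloor (n-1)/2\rfloor+3$ over the sphere are free \cite{Sheu2}. He asked whether cancellation holds in low ranks, and whether twisting brings new phenomena. Weighted quotients of the Vaksman--Soibelman spheres, which form a different family, are treated in \cite{DL} and \cite{BS}.

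In Section~\ref{sec.princ} we show that the sphere itself is a principal bundle for all weights, so that the passage to lens spaces made in \cite{BF} is not needed. In Section~\ref{sec.cont} we describe $C(\PP_\theta(w))$ and prove that $K_1=0$ and that $K_0$ is free of rank $\sum_i|w_i|$, with a basis of line bundles (Theorem~\ref{thm.K}). Section~\ref{sec.class} contains the classification (Theorem~\ref{thm.class}). For $n\geq3$, a complete invariant consists of the weights, up to order and a common sign, together with the restriction of $\theta$ to the lattice $w^\perp$, modulo integers. In Section~\ref{sec.mod} we count the projective modules in a given $K$-class and answer both questions of Sheu (Theorem~\ref{thm.canc}). For example, all projective modules of rank $r\geq1$ over $C(S^{2n-1}_0)$ are free if and only if $2r\geq n$. Section~\ref{sec.cone} deals with the positive cone.

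We write $\NN=\{0,1,\ldots\}$, $[n]=\{1,\ldots,n\}$, and $\cK$ for the compact operators. Modules are left modules, and projective modules are finitely generated. A projection {\em over} $A$ is a projection in $A\ot\cK$, and $\sim$ is Murray--von Neumann equivalence.

\section{Weighted circle actions and quantum principal bundles}\label{sec.princ}
Principality holds already on the algebraic level. For $0<q_1,\ldots,q_n<1$, let $\cO$ be the unital $*$-algebra generated by $a_1,\ldots,a_n$ which satisfy the commutation rules \eqref{comm} and
$$
a_i^*a_i-q_ia_ia_i^*=1-q_i,\qquad A_1\cdots A_n=0,\qquad\text{where } A_i:=1-a_ia_i^*.
$$
For $n=2$ this is the coordinate algebra used in \cite{BF}. We grade it by $\deg a_i=w_i=-\deg a_i^*$. A $\ZZ$-graded algebra is a principal $\cO(U(1))$-comodule algebra provided $1\in\cO_{-d}\cO_d$ for all $d$, since such decompositions of $1$ are the values of a strong connection; see \cite{BH}, \cite{HNPSZ}.

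\begin{theorem}\label{thm.princ}
For all $w$, $\cO$ is a principal $\cO(U(1))$-comodule algebra, and the circle action on $C(S^{2n-1}_\theta)$ is free.
\end{theorem}
\begin{proof}
The $A_i$ commute with each other, $A_i$ commutes with $a_j$ for $j\neq i$, and $A_ia_i=q_ia_iA_i$. By induction,
$$
a_i^{*k}a_i^k=\prod_{s=1}^k(1-q_i^sA_i),\qquad a_i^ka_i^{*k}=\prod_{s=0}^{k-1}(1-q_i^{-s}A_i).
$$
For $m\in\ZZ^n$ put $a^m=a_1^{m_1}\cdots a_n^{m_n}$, where negative powers mean powers of adjoints. Then $(a^m)^*a^m=F_m(A_1,\ldots,A_n)$ for a polynomial $F_m(z)=\prod_jF_{j,m_j}(z_j)$. Here $F_{j,k}(0)=1$, and the roots of $F_{j,k}$ lie in $(1,\infty)$ if $k\geq0$ and in $(0,1]$ if $k\leq0$.

Fix $d\in\ZZ$ and a point $z\in\CC^n$ with $z_i=0$ for some $i$. Let $\epsilon_1,\ldots,\epsilon_n$ be the standard basis of $\ZZ^n$. Take a solution of $w\cdot m=d$ and add to it multiples of the vectors $w_i\epsilon_j-w_j\epsilon_i$. In this way we can arrange, for all $j\neq i$, that $m_j\leq0$ if $|z_j|>1$ and $m_j\geq0$ otherwise. Then $F_m(z)\neq0$. Hence $z_1\cdots z_n$ and the $F_m$ with $w\cdot m=d$ have no common zero. By the Nullstellensatz they generate the unit ideal, and substituting $z_i=A_i$ gives $1\in\cO_{-d}\cO_d$.

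Finally, put $D_i=\sum_{k\geq0}q_i^ks_i^k(1-s_is_i^*)s_i^{*k}$. The assignment $a_i\mapsto s_i(1-q_iD_i)^{1/2}$ sends $A_i$ to $D_i$ and defines a unital degree-preserving $*$-homomorphism $\cO\to C(S^{2n-1}_\theta)$. It carries the decompositions of $1$ to the $C^*$-algebra, so the action is free.
\end{proof}

\section{Continuous functions on weighted Heegaard projective spaces}\label{sec.cont}
In this section we realise $C(\PP_\theta(w))$ as a corner of a crossed product and calculate its $K$-groups. The model is a twisted and weighted version of the groupoid picture of \cite{MR} and \cite{Sheu2}.

\subsection{A crossed product model}
Let $\overline\ZZ=\ZZ\cup\{+\infty\}$ with the order topology, and set
$$
Y=\overline\ZZ^{\,n},\qquad X=Y\setminus\ZZ^n,\qquad L=\{m\in\ZZ^n: w\cdot m=0\}.
$$
The group $\ZZ^n$ acts on $Y$ and $X$ by translations. The {\em boxes}
$$
C(m,J)=\{y\in Y: y_j=m_j \text{ for } j\in J,\ y_i\geq m_i\text{ for } i\notin J\},
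$$
where $m\in\ZZ^n$ and $J\subseteq[n]$, form a basis of compact open sets. We use the same name for their intersections with $X$. Put $Y_+=C(0,\emptyset)$ and $X_+=X\cap Y_+$. The characteristic functions of a set $C$ and of a point $x$ are denoted by $\chi_C$ and $\delta_x$, and $\chi:=\chi_{X_+}$.

View $\theta$ as a bilinear form on $\ZZ^n$. The twisted crossed product $C_0(X)\rtimes_\theta\ZZ^n$ is the closed span of the elements $fu_m$, $f\in C_0(X)$, where
$$
u_mu_{m'}=e^{\pi\ii\theta(m,m')}u_{m+m'},\qquad u_m\chi_Cu_m^*=\chi_{C+m}.
$$
For a locally closed $L$-invariant set $Z\subseteq Y$ we write $D(Z)=C_0(Z)\rtimes_\theta L$. If $V\subseteq Z$ is open and invariant, then $D(V)$ is an ideal of $D(Z)$ with quotient $D(Z\setminus V)$.

\begin{proposition}\label{prop.model}
The assignment $s_i\mapsto u_{\epsilon_i}\chi$ gives isomorphisms
$$
C(S^{2n-1}_\theta)\cong\chi\,(C_0(X)\rtimes_\theta\ZZ^n)\,\chi,\qquad C(\PP_\theta(w))\cong\chi D(X)\chi.
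$$
\end{proposition}
\begin{proof}
The $u_{\epsilon_i}\chi$ are isometries of the corner. They satisfy \eqref{comm}, and they satisfy \eqref{sphere} because $0\notin X$. The corner is the closed span of the $u_m\chi u_{m'}^*$ with $m,m'\in\NN^n$, so the resulting homomorphism is onto. It is $\TT^n$-equivariant, so it suffices to prove injectivity on the $\TT^n$-fixed points. These form a commutative algebra, generated by the $n$ decreasing sequences of projections $(s_i^ks_i^{*k})_k$. A character $\varphi$ of it is determined by the numbers $x_i=\sup\{k:\varphi(s_i^ks_i^{*k})=1\}$, and \eqref{sphere} forces $x\in X_+$. Thus every character factors through the homomorphism, which is therefore injective. The second isomorphism follows because the circle acts by $u_m\mapsto z^{w\cdot m}u_m$.
\end{proof}

\subsection{Orbits and ideals}
For $\emptyset\neq I\subseteq[n]$ put $d_I=\gcd(w_i:i\in I)$ and $L_I=L\cap\ZZ^I$. Let $T_I$ be the noncommutative $(|I|-1)$-torus generated by the $u_m$, $m\in L_I$. For $c\in\ZZ/d_I\ZZ$ define
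$$
O(I,c)=\Big\{x\in X: x_i=\infty\Leftrightarrow i\in I,\quad \sum_{j\notin I}w_jx_j\equiv c \bmod d_I\Big\}.
$$
We call $I$ the {\em type} of $O(I,c)$. We write $O(I,c)\leq O(I',c')$ if $I\subseteq I'$ and $c\equiv c'\bmod d_{I'}$.

\begin{lemma}\label{lem.orb}
{\rm (a)} The $O(I,c)$ are the $L$-orbits in $X$. Each is discrete, and $D(O(I,c))\cong T_I\ot\cK(\ell^2O(I,c))$.

{\rm (b)} An orbit $O'$ lies in the closure of $O$ if and only if $O\leq O'$. Hence the open invariant subsets of $X$ are the unions of downward closed sets of orbits.

{\rm (c)} The ideals of $D(X)\ot\cK$ generated by projections are exactly the $D(V)\ot\cK$ with $V$ open and invariant. The projection $\chi$ is full.
\end{lemma}
\begin{proof}
(a) The sets are non-empty since $\gcd(w)=1$. A vector $(m_j)_{j\notin I}$ extends to an element of $L$ if and only if $d_I$ divides $\sum_{j\notin I}w_jm_j$, so they are orbits. They are discrete because integers are isolated in $\overline\ZZ$. The stabiliser of a point $x\in O(I,c)$ is $L_I$, so the corner cut out by $\delta_x$ is $T_I$.

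(b) Along a sequence converging to a point of type $I'$, the coordinates outside $I'$ are eventually constant. This proves necessity. Conversely, let $O\leq O'$ have types $I\subseteq I'$. Since $I\neq\emptyset$, there is $m\in L_{I'}$ with $m_j>0$ for all $j\in I'\setminus I$. For $x\in O$, the sequence $x+km$ converges to a point of $O'$.

(c) The dual group of $L$ is connected, so the dual action moves each projection to an equivalent one. An ideal generated by projections is therefore invariant under the dual action. By Fej\'er's theorem it is generated by its intersection with $C_0(X)\ot\cK$, and so has the stated form. The converse is clear. Finally, $X_+$ contains the largest orbit $\{(\infty,\ldots,\infty)\}$, so $\chi$ is full by (b).
\end{proof}

From now on we identify the $K$-groups and the projective modules of $C(\PP_\theta(w))$ with the $K$-groups of $D(X)$ and the classes of projections over it. The {\em support} of a projection is the set $V$ such that the projection generates $D(V)\ot\cK$.

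\subsection{The $K$-groups}
Set
$$
R=\ZZ[t,t^{-1}],\qquad \lambda_J=\prod_{j\in J}(1-t^{w_j}),\qquad\lambda=\lambda_{[n]},\qquad W=\sum_i|w_i|.
$$
Let $\cL[d]$ be the subspace of degree $d$ in $C(S^{2n-1}_\theta)$, that is, the module of sections of the $d$-th associated line bundle.

\begin{theorem}\label{thm.K}
For all $n$, $w$ and $\theta$,
$$
K_0(C(\PP_\theta(w)))\cong R/\lambda R\cong\ZZ^W,\qquad K_1(C(\PP_\theta(w)))=0.
$$
Here $[\chi_{C(m,J)}]=t^{w\cdot m}\lambda_J$ and $[\cL[d]]=t^d$. The modules $\cL[d]$ are pairwise stably non-isomorphic, and any $W$ consecutive ones give a basis of $K_0$.
\end{theorem}
\begin{proof}
We first treat $D(Y)$, using a device of Cuntz, Echterhoff and Li \cite{CEL}. Consider the homomorphism
$$
\phi:c_0(\ZZ^n)\to C_0(Y)\ot\cK(\ell^2\ZZ^n),\qquad\delta_m\mapsto\chi_{Y_++m}\ot e_{mm}.
$$
It is equivariant when $L$ acts on the second factor through the regular representation $\varrho$ of $\ZZ^n$. The $\chi_{Y_++m}$ form a basis of $C_c(Y,\ZZ)=K_0(C_0(Y))$: this is clear for one coordinate, and the general case is a tensor product. Both $K_1$-groups vanish, so $\phi$ is an isomorphism on $K$-theory.

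A twisted crossed product by the free abelian group $L$ is an iterated crossed product by $\ZZ$. By the Pimsner--Voiculescu sequence \cite{PV} and the five lemma, $\phi\rtimes_\theta L$ is an isomorphism on $K$-theory too. Its domain $D(\ZZ^n)$ is a direct sum of copies of $\cK$, one for each value of $w\cdot m$. Its codomain is isomorphic to $D(Y)\ot\cK$ through $u_m\mapsto u_m\ot\varrho_m$. Therefore $K_1(D(Y))=0$ and $K_0(D(Y))\cong R$, with $[\chi_{Y_++m}]=t^{w\cdot m}$. Inclusion and exclusion gives the classes of the other boxes.

In particular $[\delta_m]=t^{w\cdot m}\lambda$. Thus the inclusion of the ideal $D(\ZZ^n)$ in $D(Y)$ induces multiplication by $\lambda$ on $R$, which is injective. The six-term sequence gives the $K$-groups of $D(X)$.

If $w\cdot m=d$, then $\cL[d]=\chi D(X)u_m\chi\cong\chi D(X)\chi_{X_++m}$, which has class $t^d$. The extreme coefficients of $\lambda$ are $\pm1$ and their degrees differ by $W$, so $W$ consecutive powers of $t$ form a basis. Finally, $(1-t)^2$ divides $\lambda$, but it divides no $t^d-t^{d'}$ with $d\neq d'$.
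\end{proof}

\begin{remark}\label{rem.coinv}
The proof shows that $K_0(D(X))$ is the group of $L$-coinvariants of $C_c(X,\ZZ)$.

For $w=(k,l)$ with $k>0$, the space $X_+$ consists of $k+|l|$ sequences with a common limit. A generator of $L$ acts on each sequence as the unilateral shift or as its adjoint. Proposition~\ref{prop.model} and Theorem~\ref{thm.K} then recover the algebra $\cT^{k,l}$ of \cite{BF} and its $K$-groups.
\end{remark}

\section{Classification of weighted Heegaard projective spaces}\label{sec.class}
The $K$-groups detect only $W$. In this section we determine exactly what the algebra detects.

\begin{theorem}\label{thm.class}
Let $(n,w,\theta)$ and $(n',w',\theta')$ be as in the Introduction. The following statements are equivalent.
\begin{enumerate}
\item[(a)] $C(\PP_\theta(w))$ and $C(\PP_{\theta'}(w'))$ are isomorphic.
\item[(b)] $C(\PP_\theta(w))$ and $C(\PP_{\theta'}(w'))$ are Morita equivalent.
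\item[(c)] $n=n'$, and one of the following holds:
\begin{enumerate}
\item[(i)] after renumbering the indices of $(w',\theta')$, we have $w'=\pm w$, and $\eta=\theta-\theta'$ satisfies
\begin{equation}\label{triple}
w_i\eta_{jk}+w_j\eta_{ki}+w_k\eta_{ij}\in\ZZ\qquad\text{for all } i<j<k;
\end{equation}
\item[(ii)] $n=2$, $w_1w_2<0$, $w'_1w'_2<0$ and $|w_1|+|w_2|=|w'_1|+|w'_2|$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof relies on the boundary maps between neighbouring orbits. For an orbit $O$ of type $I$, we identify $K_*(D(O))$ with $K_*(T_I)$ by means of the corner at a point of $O$. The choice of point is immaterial, since conjugation by $u_m$ multiplies the generators of $T_I$ by scalars.

\begin{lemma}\label{lem.bdry}
Let $O_1<O_2$ have types $\{i\}$ and $\{i,j\}$, and let $a$ be the generator of $L_{\{i,j\}}$ with $a_j>0$.

{\rm (a)} The index map $K_1(D(O_2))=\ZZ[u_a]\to K_0(D(O_1))=\ZZ$ sends $[u_a]$ to $-1$.

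{\rm (b)} Let $O_3>O_2$ have type $I=\{i,j,k\}$, and let $a,b$ be a basis of $L_I$ with $b_k>0$. The exponential map $\partial:K_0(T_I)\to\ZZ[u_a]$ is onto and has kernel $\ZZ[1]$. If $\partial\kappa=[u_a]$, then $\tau(\kappa)\equiv\theta(b,a)\bmod\ZZ$ for every tracial state $\tau$ of $T_I$.
\end{lemma}
\begin{proof}
(a) Take $y\in O_1$, and let $C$ be the closure of $y+\NN a$. This set is compact, and it is open in $O_1\cup O_2$, being the intersection of this union with a box. In the corresponding corner, $u_a\chi_C$ is an isometry which lifts $u_a$ and has defect $\delta_y$.

(b) Take $y\in O_2$, and let $C$ be the closure of $y+\NN b$. It is compact and open in $O_2\cup O_3$. The corresponding full corner is generated by the unitary $U=u_a\chi_C$ and the isometry $S=u_b\chi_C$. They satisfy $SU=e^{2\pi\ii\alpha}US$, where $\alpha\in[0,1)$ and $\alpha\equiv\theta(b,a)$. This corner is the Toeplitz extension of the rotation algebra $T_I=C^*(u_a)\rtimes\ZZ$ by $C^*(u_a)\ot\cK$. The first assertion is therefore part of the Pimsner--Voiculescu sequence.

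All tracial states of a rotation algebra agree on $K_0$. For $\alpha=0$ their values are integers, as required. For $\alpha>0$ we recall the calculation of \cite{PV} with Rieffel's projection. Choose a small $\varepsilon>0$ and a continuous $f:\RR/\ZZ\to[0,1]$ which equals $1$ on $[\varepsilon,\alpha]$, vanishes on $[\alpha+\varepsilon,1]$, and satisfies $f(z)+f(z+\alpha)=1$ on $[0,\varepsilon]$. Let $g=(f-f^2)^{1/2}$ on $[0,\varepsilon]$ and $g=0$ elsewhere. Then
$$
P=S^*g(U)+f(U)+g(U)S
$$
lifts a projection of trace $\alpha$. In the fibre over $z\in\RR/\ZZ$ we have $Se_s=e_{s+1}$ and $Ue_s=e^{2\pi\ii(z-s\alpha)}e_s$, $s\in\NN$. There $P$ is a direct sum of projections of sizes one and two, apart from the eigenvalue $f(z)$ on $e_0$ when $z\in[0,\varepsilon]$. This eigenvalue runs from $0$ to $1$, so $[e^{2\pi\ii P}]=[u_a]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.class}]
Clearly (a) implies (b).

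\underline{(c) implies (a)}: In case (i) the lattices $L$ coincide. Let $\iota$ be contraction with $w$ in the exterior algebra of $\ZZ^n$, and choose $z\in\ZZ^n$ with $w\cdot z=1$. For $m,m'\in L$ we have $m\wedge m'=\iota(z\wedge m\wedge m')$. The expression in \eqref{triple} is the value of $\eta$ on $\iota(\epsilon_i\wedge\epsilon_j\wedge\epsilon_k)$, so $\eta$ is integral on $L\times L$. The cocycle $e^{\pi\ii\eta}$ is then symmetric on $L$, hence a coboundary. Rescaling the $u_m$ gives an isomorphism of the crossed products which fixes $\chi$.

In case (ii) the group $L$ is cyclic, so there is no twist, and it has a generator with two positive coordinates. Hence $X$ consists of $W$ copies of $\overline\ZZ$ joined at $\infty$, the generator acts on each copy by $x\mapsto x+1$, and $X_+$ consists of their non-negative halves. These data depend only on $W$.

\underline{(b) implies (c)}: The algebras are separable, so (b) gives an isomorphism $\Phi$ between the stabilisations of the two crossed products. By Lemma~\ref{lem.orb}, $\Phi$ induces an isomorphism of the lattices of open invariant sets, and hence of the finite posets of orbits. It also induces isomorphisms between the corresponding subquotients $D(O)\ot\cK$, and these are compatible with boundary maps. The longest chain of orbits has $n$ elements, so $n=n'$.

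{\em Signs.} Let $O_2$ have type $\{i,j\}$. Map a generator of $K_1(D(O_2))$ to $K_0(D(O_1))=\ZZ$, for each $O_1<O_2$. By Lemma~\ref{lem.bdry}(a) the values are $\pm1$, and $\Phi$ preserves the resulting partition of the orbits $O_1$. If $w_iw_j<0$, then $a_ia_j>0$ and the partition has one class. If $w_iw_j>0$, it has two classes, consisting of the orbits of type $\{i\}$ and those of type $\{j\}$. Altogether there are $|w_i|$ orbits of type $\{i\}$, so this proves (c) for $n=2$.

{\em Weights.} Let $n\geq3$, and consider the orbits whose types have $n-1$ elements. Two distinct ones of the same type have no common lower bound. Two of different types $I=[n]\setminus\{i\}$ and $I'=[n]\setminus\{j\}$ do have one. Indeed, $d_I$ and $d_{I'}$ are coprime, so the Chinese remainder theorem provides a lower bound of type $\{k\}$ for any $k\neq i,j$. The poset therefore determines the partition of these orbits into $n$ types. An arbitrary orbit omits $i$ from its type exactly when it lies below or equals an orbit of type $[n]\setminus\{i\}$. After renumbering, then, $\Phi$ preserves all types. Counting orbits of type $\{i\}$ gives $|w_i|=|w'_i|$, and the previous step shows that $w_iw_j$ and $w_i'w_j'$ have the same sign. Thus $w'=\pm w$, and the lattices $L$ coincide.

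{\em Twist.} Given $I=\{i,j,k\}$, choose $O_1<O_2<O_3$ and $a,b$ as in Lemma~\ref{lem.bdry}. The same $a,b$ serve for the images of these orbits. The map $\Phi_*$ preserves the positive generator of $K_0(D(O_1))$, so it preserves $[u_a]$. It also preserves $[1]\in K_0(T_I)$, which is the only positive generator of $\ker\partial$. Hence $\Phi$ takes a trace on $T_I\ot\cK$ with value $1$ on $[1]$ to another such trace. Lemma~\ref{lem.bdry}(b) now gives $\eta(a,b)\in\ZZ$. Completing $a,b$ to a basis of $\ZZ^I$ shows that $\iota(\epsilon_i\wedge\epsilon_j\wedge\epsilon_k)=\pm d_I\,a\wedge b$, and \eqref{triple} follows.
\end{proof}

This rigidity is a quantum effect. Classical weighted projective spaces remember only their normalised weights \cite{BFNR}.

\section{Projective modules and cancellation}\label{sec.mod}
\subsection{Projections with a given support}
Fix a non-empty open invariant set $V\subseteq X$, and let $V'$ be obtained from $V$ by removing its maximal orbits. Put
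$$
\cE=D(V)\ot\cK,\qquad\cJ=D(V')\ot\cK,\qquad\pi:\cE\to\cQ=\cE/\cJ.
$$
Then $\cQ$ is a finite direct sum of stabilised noncommutative tori. All three algebras have approximate units of projections $\chi_C\ot1_k$, with $C$ compact and open. By Lemma~\ref{lem.orb}, a projection $p\in\cE$ has support $V$, that is, it is full, if and only if $\pi(p)$ is full. For a projection $\xi\in\cQ$, let $G_\xi\subseteq K_1(\cQ)$ be the image of the unitary group of $\xi\cQ\xi$.

The next theorem reduces the classification of all projective modules to $K$-theory and to modules over tori. Its proof is a variant of the essential codimension argument of Brown, Douglas and Fillmore; compare \cite{ERR} for the order on $K_0$ of an extension.

\begin{theorem}\label{thm.mod}
Let $\xi\in\cQ$ be a full projection, and let $\kappa\in K_0(\cE)$ satisfy $\pi_*\kappa=[\xi]$. The equivalence classes of projections $p\in\cE$ with $\pi(p)\sim\xi$ and $[p]=\kappa$ are in bijection with the group
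$$
K_1(\cQ)/(\pi_*K_1(\cE)+G_\xi).
$$
In particular, such projections exist.
\end{theorem}

We may assume that $\cJ\neq0$. Two lemmas are needed.

\begin{lemma}\label{lem.stable}
If $p\in\cE$ is a full projection, then $p\cJ p$ is stable and has an approximate unit of projections. Every projection of $\cJ$ is equivalent to a subprojection of $p$.
\end{lemma}
\begin{proof}
A $\sigma$-unital $C^*$-algebra of finite nuclear dimension is stable if it has no non-zero unital quotient and no non-zero bounded trace. This is due to Robert \cite{Rob}, building on work of Ortega, Perera and R{\o}rdam. The tori $T_I$ are quotients of $C^*$-algebras of finitely generated nilpotent groups, and these have finite nuclear dimension \cite{EM}. Finiteness passes to quotients, stabilisations, extensions and hereditary subalgebras \cite{WZ}. By Lemma~\ref{lem.orb}, the criterion applies to $p\cJ p$.

A bounded trace on $p\cJ p$ extends to $p\cE p$. As $p$ is full, it extends further to a densely defined lower semicontinuous trace on $\cE$. This trace defines an invariant Radon measure on $V$. Every orbit in $V'$ accumulates at a point of $V$, so its points have measure zero. Since $V'$ is countable, it is a null set. The trace thus vanishes on an approximate unit of $\cJ$, and hence on $\cJ$.

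A surjection of $p\cJ p$ onto a non-zero unital algebra extends to $p\cE p$. The kernel of the extension generates a proper ideal $M$ of $\cE$ with $M+\cJ=\cE$. Choose a compact open $C\subseteq V$ which meets all maximal orbits of $V$. An approximate unit of $\cJ$ maps to one of $\cE/M$. So, for a large compact open $C'\subseteq V'$, the projection $\chi_{C\setminus C'}\ot e_{11}$ has norm less than $1$ in $\cE/M$, and therefore lies in $M$. This projection is full, which is a contradiction.

Thus $p\cJ p$ is stable. It is a full hereditary subalgebra of $\cJ$, so $p\cJ p\cong\cJ$ by Brown's theorem \cite{Bro}, and it has an approximate unit of projections. A projection of $\cJ$ is equivalent to one in a matrix algebra over $p\cJ p$ by fullness, and to one in $p\cJ p$ by stability.
\end{proof}

Let $p,p'\in\cE$ be projections, and let $\bar v\in\cQ$ satisfy $\bar v^*\bar v=\pi(p)$ and $\bar v\bar v^*=\pi(p')$. This triple defines a relative $K$-class $\ind(p,p',\bar v)\in K_0(\cJ)$; see \cite[Section~4.3]{HR}. The index is additive under composition and maps to $[p]-[p']$ in $K_0(\cE)$. For $p=p'$ it equals $\partial[\bar v]$, where $\partial:K_1(\cQ)\to K_0(\cJ)$ is the boundary map. If a partial isometry $v\in p'\cE p$ lifts $\bar v$, then the index is $[p-v^*v]-[p'-vv^*]$.

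\begin{lemma}\label{lem.lift}
Let $p$ be full, and let $\bar v\in\pi(p')\cQ\pi(p)$ satisfy $\bar v^*\bar v=\pi(p)$. Then $\bar v$ lifts to a partial isometry in $p'\cE p$. If also $\bar v\bar v^*=\pi(p')$ and $\ind(p,p',\bar v)=0$, then $p\sim p'$.
\end{lemma}
\begin{proof}
Take any lift $b\in p'\cE p$. Since $p-b^*b\in p\cJ p$, Lemma~\ref{lem.stable} provides a projection $p_1\leq p$ with $p-p_1\in\cJ$ and $\|p_1-p_1b^*bp_1\|<1$. Then $v=bp_1(p_1b^*bp_1)^{-1/2}$ is the required lift.

If the index vanishes, then $(p-v^*v)\oplus g\sim(p'-vv^*)\oplus g$ for some projection $g\in\cJ$. As $v^*v$ is full, we may take $g\leq v^*v$. The two defect projections of $v-vg$ are then equivalent, so $p\sim p'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.mod}]
Write $\kappa=[p_1]-[p_2]$. After adding a large $\chi_C\ot1_k$ to both projections, we may assume that $p_2$ is full and that $\pi(p_1)\sim\xi\oplus\pi(p_2)$. Lift the resulting embedding of $\pi(p_2)$ into $\pi(p_1)$ to a partial isometry $v\in p_1\cE p_2$. The projection $p_1-vv^*$ has image equivalent to $\xi$ and class $\kappa+[p_2-v^*v]$. By Lemma~\ref{lem.stable} we can remove from it a copy of $p_2-v^*v\in\cJ$. This gives $p_0$ with $\pi(p_0)\sim\xi$ and $[p_0]=\kappa$.

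To any $p$ with $\pi(p)\sim\xi$ assign the class of $\ind(p_0,p,\bar v)$ in $K_0(\cJ)/\partial G_\xi$. By additivity, this does not depend on $\bar v$ and depends only on the equivalence class of $p$. If $p$ and $p'$ have the same invariant, we can choose $\bar v$ and $\bar v'$ with equal indices. Then $\ind(p,p',\bar v'\bar v^*)=0$, so $p\sim p'$. Every element $[g]-[g']$ of $K_0(\cJ)$ occurs: take $g\leq p_0$ and $p=(p_0-g)\oplus g'$.

Finally, $[p]=\kappa$ exactly when the index lies in $\partial K_1(\cQ)$. By the six-term sequence, $\partial K_1(\cQ)/\partial G_\xi$ is the group in the statement.
\end{proof}

\subsection{The range of cancellation}
The image of $f\in R/\lambda R$ in $K_0(T_{[n]})$ is $f(1)[1]$. We call $f(1)$ the {\em rank} of $f$. For the sphere, $K_0=\ZZ[1]$ by \cite{HNPSZ}, and a module has rank $r$ if its class is $r[1]$. For a subgroup $\Lambda\subseteq\ZZ^n$, define $N(\Lambda)\in\{1,2,\ldots,\infty\}$ by
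$$
N(\Lambda)^2=\big[\Lambda:\{m\in\Lambda:\theta(m,\Lambda)\subseteq\ZZ\}\big].
$$
Thus $N(\Lambda)=1$ if $\theta=0$, and $N(\Lambda)=\infty$ exactly when $\theta$ takes an irrational value on $\Lambda\times\Lambda$.

\begin{theorem}\label{thm.canc}
Let $r\geq1$.

{\rm (a)} If $2rN(L)\geq n-1$, then every class of rank $r$ in $K_0(C(\PP_\theta(w)))$ contains exactly one projective module, up to isomorphism. Otherwise every such class contains infinitely many.

{\rm (b)} If $2rN(\ZZ^n)\geq n$, then every projective module of rank $r$ over $C(S^{2n-1}_\theta)$ is free. Otherwise there are infinitely many non-isomorphic ones.
\end{theorem}
\begin{proof}
(a) Write $T=T_{[n]}$ and $N=N(L)$. A non-zero projection over $T$ is full, by the argument of Lemma~\ref{lem.orb}(c). Apply Theorem~\ref{thm.mod} with $V=X$. Since $K_1(\cE)=0$, the modules in a class of rank $r$ are in bijection with
\begin{equation}\label{count}
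\bigsqcup_\xi K_1(T)/G_\xi,
\end{equation}
where $\xi$ runs over the equivalence classes of projections over $T$ with $[\xi]=r[1]$.

Let $N=\infty$. Rieffel proved that, for a torus which is not rational, projections with equal $K_0$-classes are equivalent and the unitary group maps onto $K_1$ \cite[Theorems~7.1 and 8.3]{Rie}. Hence \eqref{count} has one element.

Let $N<\infty$. Then $T$ is homogeneous of degree $N$, and its spectrum is a torus $Z$ of dimension $n-1$; see \cite{DR}. Its Dixmier--Douady class is torsion, and hence zero. So $T$ is Morita equivalent to $C(Z)$, and the $\xi$ become stably isomorphic vector bundles of rank $k=rN$. The subgroup $G_\xi\subseteq K^1(Z)$ is the image of the fundamental group at $\xi$ under
$$
\Map(Z,BU(k))\to\Map(Z,BU).
$$
The fibre $U/U(k)$ of $BU(k)\to BU$ is $2k$-connected. If $2k\geq n-1$, the displayed map is therefore injective on $\pi_0$ and surjective on $\pi_1$, and \eqref{count} has one element.

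Suppose that $2k<n-1$. For $y\in K^1(Z)$, let $\hat y\in K^0(Z\times S^1)$ be the corresponding class which vanishes on $Z\times\{1\}$. Put $\gamma(y)=c_{k+1}(\xi+\hat y)$. The Chern classes of $\hat y$ are multiples of the generator of $H^1(S^1)$, whose square is zero, and $c_{k+1}(\xi)=0$. Hence $\gamma$ is additive. It vanishes on $G_\xi$, because clutching $\xi$ by an automorphism gives a bundle of rank $k$. Now let $y$ be the pullback of a generator of $K^1(S^{2k+1})$ along a coordinate projection $Z\to\TT^{2k+1}$ followed by a map of degree one. Then $\gamma(y)$ is $\pm k!$ times a cohomology class of infinite order. So $K^1(Z)/G_\xi$ is infinite.

(b) Replace $L$ by $\ZZ^n$ throughout. There is now one orbit of each type, and the proofs of Lemma~\ref{lem.orb} and Theorem~\ref{thm.mod} are otherwise unchanged. The torus $T$ has dimension $n$. To obtain \eqref{count} again, we need only check that $\pi_*K_1(\cE)=0$.

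The proof of Theorem~\ref{thm.K} still gives $K_1(D(Y))=0$, so the index map embeds $K_1(D(X))$ in $K_0(D(\ZZ^n))=\ZZ$. Let $g=\prod_{j\geq2}(1-s_js_j^*)$. The unitary $1-g+s_1g$ lifts to an isometry with defect $\delta_0$, so it generates $K_1(D(X))$. Its image in $T$ is $1$. The argument for (a) now applies.
\end{proof}

For $\theta=0$ and $r=1$, a stably trivial line bundle is trivial, and \eqref{count} becomes $K^1(Z)/H^1(Z;\ZZ)$. Thus the rank-one projective modules over $C(S^5_0)$ are parametrised by $\ZZ$. All of them are stably free, and only one is free. A single irrational entry of $\theta$, on the other hand, makes all projective modules of positive rank over $C(S_\theta^{2n-1})$ free.

\section{The positive cone}\label{sec.cone}
Let $K_0^+\subseteq R/\lambda R$ be the set of classes of projective modules. It contains the monoid $\cM$ generated by the classes $t^c\lambda_J$ of the diagonal projections $\chi_{C(m,J)}$. In this section we examine whether $K_0^+=\cM$.

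\subsection{Hilbert functions}
Suppose that all weights are positive. For $f\in R$, the coefficient of $t^d$ in the expansion of $f/\lambda$ at $t=0$ agrees, for large $d$, with a quasi-polynomial $h_f(d)$. This function depends only on the class of $f$ in $R/\lambda R$, and it determines that class. For a box, it counts the points $m\in\ZZ^n$ of the box with $w\cdot m=d$.

The algebra $\chi_{Y_+}D(Y)\chi_{Y_+}$ acts on $\ell^2(\NN^n)$ and preserves the finite-dimensional spaces $H_d=\ell^2\{m\in\NN^n:w\cdot m=d\}$. Write $b_d$ for the action of an element $b$ on $H_d$. If $b$ vanishes in $C(\PP_\theta(w))$, then $\|b_d\|\to0$. Hence, if $b$ is a self-adjoint lift of a matrix projection $p$ over $C(\PP_\theta(w))$, the spectrum of $b_d$ approaches $\{0,1\}$. For large $d$,
\begin{equation}\label{hilb}
h_{[p]}(d)=\#\{\text{eigenvalues of } b_d \text{ greater than } 1/2\}\geq0.
\end{equation}
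Indeed, both sides define homomorphisms from $K_0$ to integer sequences modulo finitely supported ones. They agree on the boxes in $Y_+$, whose classes generate $K_0$ by Theorem~\ref{thm.K}.

\subsection{Calculation of the cone}
Put $w_J=\prod_{i\in J}w_i$, and let $\Gamma_j$ be the additive monoid generated by the $w_J$ with $|J|=j$.

\begin{theorem}\label{thm.cone}
{\rm (a)} If weights of both signs occur, then $K_0^+=\cM=\{f:f(1)\geq0\}$.

{\rm (b)} Suppose either that the weights are positive and pairwise coprime and $\theta=0$, or that $w=(1,\ldots,1)$ and $\theta$ is arbitrary. Then $K_0^+=\cM$, and this set consists of
\begin{enumerate}
\item[(i)] the classes $(1-t)^jg$ with $0\leq j\leq n-2$, $g\in R$ and $g(1)\in\Gamma_j\setminus\{0\}$;
\item[(ii)] the classes $f\in(1-t)^{n-1}R$ whose periodic function $h_f$ is non-negative.
\end{enumerate}
In particular, for $w=(1,\ldots,1)$ the order on $K_0$ is lexicographic in the basis $1,1-t,\ldots,(1-t)^{n-1}$.
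\end{theorem}
\begin{proof}
(a) The rank of a projection is the trace of its image over $T_{[n]}$, so it is non-negative. The weights generate $\ZZ$ as a semigroup, and $1-t^{a+b}=(1-t^a)+t^a(1-t^b)$. Hence $\cM$ contains all $t^c(1-t^{\pm1})$. It therefore contains $(1-t)R$, as well as $1$.

(b) By Euclid's algorithm, the polynomials $(1-t^{w_i})/(1-t)$ are pairwise comaximal. A maximal ideal of $R$ thus contains at most one of them, so
\begin{equation}\label{ideal}
\sum_{|J|=j}\lambda_JR=(1-t)^jR\qquad(j\leq n-1).
\end{equation}
For these $j$ the $w_J$ have no common factor, so $\Gamma_j$ contains all large integers. The roots of $\lambda$ other than $1$ are simple. Hence each $h_f$ is the sum of a polynomial and a function of period $\Omega=w_1\cdots w_n$.

{\em The listed classes lie in $\cM$.} In case (ii), \eqref{ideal} shows that $h_f=\sum_ih_i$, where $h_i$ is integer-valued and has period $w_i$. By the Chinese remainder theorem, $\sum_i\min h_i=\min h_f\geq0$. After adjusting constants, all $h_i$ are non-negative. Then $f$ is a sum of classes $t^c\lambda_{[n]\setminus\{i\}}$.

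In case (i) we use downward induction on $j$. Write $f=\sum_{|J|=j}r_J\lambda_J+z$, where the $r_J\in\NN$ are not all zero and $z\in(1-t)^{j+1}R$. It suffices to show that $\lambda_J+z\in\cM$ for every $J$ of size $j$. We have
$$
\lambda_J+z=t^{k\Omega}\lambda_J+z_k,\qquad z_k=z+(1-t^{k\Omega})\lambda_J.
$$
If $j<n-2$, the value of $z_k/(1-t)^{j+1}$ at $t=1$ tends to infinity with $k$. If $j=n-2$, then $h_{z_k}=h_z+kw_J$. In both cases $z_k\in\cM$ for large $k$.

{\em Every positive class is listed.} For classes in $(1-t)^{n-1}R$ this follows from \eqref{hilb}. The same holds for all classes when $w=(1,\ldots,1)$, since the leading coefficient of $h_{(1-t)^jg}$ has the sign of $g(1)$.

Now let $\theta=0$. Let $p$ be a non-zero projection, and let $\nu$ be the largest size of a type in its support. Up to equivalence, $p$ is a matrix over $\chi_CD(X)\chi_C$, where $C\subseteq Y_+$ is a finite union of boxes $C(m,J)$ with $|J|=n-\nu$. We may include all such boxes with $m=0$. The dimension of $\chi_CH_d$ is $O(d^{\nu-1})$. If $\nu=1$, then $h_{[p]}$ is bounded and $[p]\in(1-t)^{n-1}R$, so assume that $\nu\geq2$.

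Along a free ultrafilter, the Szeg\H{o}-type limit
$$
\tau(b)=\lim_d d^{1-\nu}\Tr b_d
$$
defines a bounded trace on $\chi_CD(Y)\chi_C$. It vanishes on boxes with $|J|>n-\nu$, and so on the ideal given by the points with fewer than $\nu$ infinite coordinates. The quotient by this ideal is a direct sum of matrix algebras over $C(\TT^{\nu-1})$, one for each $J$ of size $n-\nu$. On each summand, the trace of a projection is proportional to its rank.

Let $r_J\in\NN$ be the ranks of $p$ in these summands; they are not all zero. The box $C(0,J)$ has rank one in its own summand and rank zero in the others. By \eqref{hilb}, the class $z=[p]-\sum_Jr_J\lambda_J$ therefore satisfies $\lim d^{1-\nu}h_z(d)=0$. So the polynomial part of $h_z$ has degree at most $\nu-2$, that is, $z\in(1-t)^{n-\nu+1}R$. Hence $[p]$ has the form (i), with $j=n-\nu$ and $g(1)=\sum_Jr_Jw_J$.
\end{proof}

\subsection{Classes which are not diagonal}
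Theorem~\ref{thm.cone} suggests that $K_0^+=\cM$ for all weights. This is false.

\begin{proposition}\label{prop.exotic}
There are positive weights $w_1,\ldots,w_8$ for which $K_0^+\neq\cM$ when $\theta=0$.
\end{proposition}
\begin{proof}
We use a classical property of $M=\RR\PP^2\times\RR\PP^4$: the Bott class of an open 6-cell is zero in $K^0(M)$. Indeed, it is the product of the Bott classes in $\widetilde K^0(\RR\PP^2)=\ZZ/2$ and $\widetilde K^0(\RR\PP^4)=\ZZ/4$. The second of these restricts to zero on $\RR\PP^2$, so it is divisible by $2$.

Triangulate $M$ by a barycentric subdivision, and colour the vertices $1,\ldots,7$ so that each 6-simplex has all the colours. Form a complex $\Sigma$ by coning off each 6-simplex with its own new vertex of colour $8$. Every simplex of $\Sigma$ lies in a 7-simplex. Choose distinct large primes $r_1,\ldots,r_8$, and label the vertices of colour $i$ by distinct pairs $(i,c)$, $c\in\ZZ/r_i\ZZ$. Put $w_i=\prod_{j\neq i}r_j$, so that $L=\{(r_ik_i)_i:\sum_ik_i=0\}$. For $y\in Y$ set
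$$
\sigma(y)=\{(i,y_i\bmod r_i): y_i<\infty\}.
$$
The orbits in $X$ are the fibres of $\sigma$. The set $Z=\{x\in X:\sigma(x)\in\Sigma\}$, where the empty simplex is allowed, is closed and invariant. Let $V=X\setminus Z$.

\underline{A homomorphism $\mu:K_0(D(X))\to\ZZ/2$}: For a compact open $C\subseteq X$, count modulo $2$ the points $x\in C$ such that $\sigma(x)$ is a 6-simplex of $M$ and $x_i<r_ik_i$ for $i\leq7$. For large $k_1,\ldots,k_7$ the result $\mu(C)$ does not depend on the $k_i$. Indeed, membership of $C$ is independent of $x_i$ once $x_i$ is large, and every 5-simplex of $M$ lies in exactly two 6-simplices of $M$. So raising $k_i$ by one adds points in pairs. It follows that $\mu$ is additive and $L$-invariant. By Remark~\ref{rem.coinv}, it defines a homomorphism on $K_0(D(X))$. It vanishes on the boxes contained in $V$.

\underline{If $K_0^+=\cM$, then $\mu$ kills $K_0(D(V))$}: For $m\in\ZZ^8$, the set $\sigma(m)$ depends only on $d=w\cdot m$; call it $\sigma_d$. Consider a box $C(m,J)$ with $J\neq[8]$, and let $\beta=\{(j,m_j\bmod r_j):j\in J\}$. The box lies in $V$ if and only if $\beta\notin\Sigma$. Its Hilbert function at a large $d$ is non-zero if and only if $\beta\subseteq\sigma_d$. Every 7-simplex of $\Sigma$ equals $\sigma_d$ for arbitrarily large $d$. Hence the box lies in $V$ if and only if its Hilbert function vanishes at all large $d$ with $\sigma_d\in\Sigma$.

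A projection $p$ over $D(V)$ is subequivalent to a direct sum of boxes in $V$. By \eqref{hilb}, $h_{[p]}$ has the same vanishing property. If $[p]$ is a sum of classes of boxes, all these boxes must then lie in $V$, so $\mu[p]=0$. Classes of projections generate $K_0(D(V))$, which proves the claim.

\underline{$\mu$ does not kill $K_0(D(V))$}: Green's imprimitivity theorem and Connes' Thom isomorphism \cite{Con} give
$$
K_0(D(Z))\cong K^7(\widehat Z),\qquad\widehat Z=(Z\times(L\ot\RR))/L,
$$
naturally for inclusions of open invariant sets. Realise the 6-skeleton $\Sigma'$ of $\Sigma$ with its vertices at basis vectors $e_{(i,c)}$ of a Euclidean space, and let $\Gamma=[0,\infty)\cdot\Sigma'$ be the cone over it. The formula
$$
F(x,y)=\sum_{i:\,x_i<\infty}\exp(y_i-x_i)\,e_{(i,\,x_i\bmod r_i)}
$$
defines a continuous map $\widehat Z\to\Gamma$. It is proper: $y$ can be taken in a compact fundamental domain, and then a bound on $F$ bounds the $x_i$ from below.

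Suppose that $\sigma(x)$ is a 6-simplex of $\Sigma'$. Then $x$ is isolated in $X$ and its orbit is free, so the orbit gives an open subset of $\widehat Z$ homeomorphic to $\RR^7$. This subset is the preimage of the open cone over the interior of $\sigma(x)$, and $F$ maps it homeomorphically onto that cone. Consequently the composite
$$
K^6(\Sigma')\cong K^7(\Gamma\setminus\{0\})\to K^7(\Gamma)\xrightarrow{F^*}K^7(\widehat Z)\cong K_0(D(Z))
$$
sends the Bott class of the open simplex $\sigma(x)$ to $\pm[\delta_x]$.

Retract $\Sigma'$ simplicially onto $M$, by sending each new vertex to the vertex of colour $1$ in its base. The preimage of an open 6-simplex $\sigma(x)$ of $M$ consists of $\sigma(x)$ and one other open simplex $\sigma(x')$, which is not in $M$. Both are mapped homeomorphically. The Bott class of $\sigma(x)$ is zero in $K^6(M)$, so pulling it back gives $[\delta_x]\pm[\delta_{x'}]=0$ in $K_0(D(Z))$ for a suitable sign. By exactness, the class $[\delta_x]\pm[\delta_{x'}]\in K_0(D(X))$ comes from $K_0(D(V))$. The value of $\mu$ on it is $1$.
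\end{proof}

For positive weights not covered by Theorem~\ref{thm.cone}(b) we have no closed formula for the cone. Theorem~\ref{thm.mod} describes it implicitly: a non-zero class is positive exactly when, for some $V$, it comes from an element of $K_0(D(V))$ whose image in $K_0(\cQ)$ is the class of a full projection.

\begin{thebibliography}{99}
\bibitem{BFNR} A.\ Bahri, M.\ Franz, D.\ Notbohm and N.\ Ray, {\em The classification of weighted projective spaces}, arXiv:1108.1938.
\bibitem{BHMS} P.F.\ Baum, P.M.\ Hajac, R.\ Matthes and W.\ Szyma\'nski, {\em The $K$-theory of Heegaard-type quantum 3-spheres}, $K$-Theory 35 (2005), 159--186.
\bibitem{Bro} L.G.\ Brown, {\em Stable isomorphism of hereditary subalgebras of $C^*$-algebras}, Pacific J.\ Math.\ 71 (1977), 335--348.
\bibitem{BF} T.\ Brzezi\'nski and S.A.\ Fairfax, {\em Weighted circle actions on the Heegaard quantum sphere}, arXiv:1305.5942.
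\bibitem{BH} T.\ Brzezi\'nski and P.M.\ Hajac, {\em The Chern--Galois character}, C.\ R.\ Math.\ Acad.\ Sci.\ Paris 338 (2004), 113--116.
\bibitem{BS} T.\ Brzezi\'nski and W.\ Szyma\'nski, {\em The $C^*$-algebras of quantum lens and weighted projective spaces}, arXiv:1603.04678.
\bibitem{Con} A.\ Connes, {\em An analogue of the Thom isomorphism for crossed products of a $C^*$-algebra by an action of $\RR$}, Adv.\ Math.\ 39 (1981), 31--55.
\bibitem{CEL} J.\ Cuntz, S.\ Echterhoff and X.\ Li, {\em On the $K$-theory of crossed products by automorphic semigroup actions}, Q.\ J.\ Math.\ 64 (2013), 747--784.
\bibitem{DHMZ} F.\ D'Andrea, P.M.\ Hajac, T.\ Maszczyk and B.\ Zieli\'nski, {\em Quantum CW-complexes in a Waldhausen category for unital $C^*$-algebras}, arXiv:2002.09015.
\bibitem{DL} F.\ D'Andrea and G.\ Landi, {\em Quantum weighted projective and lens spaces}, arXiv:1410.4508.
\bibitem{DR} S.\ Disney and I.\ Raeburn, {\em Homogeneous $C^*$-algebras whose spectra are tori}, J.\ Austral.\ Math.\ Soc.\ Ser.\ A 38 (1985), 9--39.
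\bibitem{EM} C.\ Eckhardt and P.\ McKenney, {\em Finitely generated nilpotent group $C^*$-algebras have finite nuclear dimension}, arXiv:1409.4056.
\bibitem{ERR} S.\ Eilers, G.\ Restorff and E.\ Ruiz, {\em The ordered $K$-theory of a full extension}, arXiv:1106.1551.
\bibitem{HNPSZ} P.M.\ Hajac, R.\ Nest, D.\ Pask, A.\ Sims and B.\ Zieli\'nski, {\em The $K$-theory of twisted multipullback quantum odd spheres and complex projective spaces}, J.\ Noncommut.\ Geom.\ 12 (2018), 823--863; arXiv:1512.08816 (whose numbering is used here).
\bibitem{HR} N.\ Higson and J.\ Roe, {\em Analytic $K$-Homology}, Oxford University Press, 2000.
\bibitem{MR} P.S.\ Muhly and J.N.\ Renault, {\em $C^*$-algebras of multivariable Wiener--Hopf operators}, Trans.\ Amer.\ Math.\ Soc.\ 274 (1982), 1--44.
\bibitem{PV} M.\ Pimsner and D.\ Voiculescu, {\em Exact sequences for $K$-groups and Ext-groups of certain cross-product $C^*$-algebras}, J.\ Operator Theory 4 (1980), 93--118.
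\bibitem{Rie} M.A.\ Rieffel, {\em Projective modules over higher-dimensional non-commutative tori}, Canad.\ J.\ Math.\ 40 (1988), 257--338.
\bibitem{Rob} L.\ Robert, {\em Nuclear dimension and $n$-comparison}, arXiv:1002.2180.
\bibitem{Sheu1} A.J.-L.\ Sheu, {\em Projective modules over quantum projective line}, arXiv:1605.01968.
\bibitem{Sheu2} A.J.-L.\ Sheu, {\em Vector bundles over multipullback quantum complex projective spaces}, arXiv:1705.04611.
\bibitem{WZ} W.\ Winter and J.\ Zacharias, {\em The nuclear dimension of $C^*$-algebras}, Adv.\ Math.\ 224 (2010), 461--498.
\end{thebibliography}

\end{document}
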